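\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{T}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\HD}{{\rm HD}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sph}{\mathcal{S}^{k-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\LARGE Full Efficiency of Deepest Scatter\\[2mm] and Shape Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Matrices of maximal depth are median-type estimators of multivariate dispersion. They resist outliers, but their efficiency has remained unknown. We show that in high dimensions they are as accurate as their non-robust competitors. For $n$ Gaussian observations in $\R^k$, the maximizer of scatter halfspace depth is equivalent to the sample covariance matrix in Frobenius norm as soon as $k$ and $n/k$ diverge. This covers samples much smaller than the number of parameters, and it remains true when $o\{(nk)^{1/2}\}$ observations are replaced by arbitrary points. For normal scale mixtures, we obtain the efficiency in closed form and prove asymptotic normality of contrasts. For Tyler shape depth, we derive the local limit of the sample depth in fixed dimension. We then show that, at every elliptical distribution, the deepest shape becomes equivalent in trace norm to Tyler's M-estimator as the dimension grows. The proofs rest on the geometry of near-ground states of spherical spin glasses.
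\end{abstract}

\hrule

\section{Introduction}

The halfspace depth of \cite{Tuk75} scores a point of $\R^k$ by the smallest probability of a closed halfspace containing it. Replacing halfspaces with slabs gives a depth for dispersion. Let $\Sph$ be the unit sphere and $\mathcal{P}_k$ the set of $k\times k$ symmetric positive definite matrices. The scatter halfspace depth of $\Gamma\in\mathcal{P}_k$, for the distribution $P$ of $X$ and the centre $\theta$, is
\begin{equation}\label{HD}
\HD_\theta(\Gamma,P)=\inf_{v\in\Sph}\min\big[\pr\{|v^\T(X-\theta)|^2\le v^\T\Gamma v\},\ \pr\{|v^\T(X-\theta)|^2\ge v^\T\Gamma v\}\big];
\end{equation}
see \cite{Zha02}, \cite{CGR18} and \cite{PVB18}. A second construction, the Tyler shape depth of \cite{PVB19}, uses only the directions of the observations and applies to scatter matrices normalized to have trace $k$.

Each depth yields an estimator by maximization. \cite{CGR18} proved that the deepest scatter matrix attains the minimax rate in spectral norm under Huber contamination. A rate does not tell how many observations are given up in exchange for robustness, and the univariate case is discouraging: there the deepest scatter is the squared median absolute deviation, whose Gaussian efficiency is $37\%$. For $k\ge2$ we know of no efficiency result for either depth, and \cite{PVB19} put the asymptotic distribution of the deepest shape first among their open problems. The obstacle is that these estimators are not defined by estimating equations. Even in the limit, they solve a min--max problem involving a nowhere differentiable Gaussian process on the sphere.

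We show that this problem has a simple solution in high dimensions. At the normal distribution, the deepest scatter matrix differs from the sample covariance matrix by a term that is negligible with respect to the estimation error, so its efficiency tends to $100\%$. The only conditions are $k\to\infty$ and $n/k\to\infty$, and the second is already needed for the sample covariance matrix to be consistent in spectral norm. In particular, $n$ may be far smaller than the number $k(k+1)/2$ of parameters. One might expect a min--max fit with more parameters than observations to adapt to the noise. Our main task is to prove that it cannot. For Tyler shape depth we obtain a distribution-free counterpart, in the classical sense where $n$ diverges before $k$ does.

Limit theory for depth estimators has mostly concerned location and regression in fixed dimension \citep{Nol99,BH99,Mas02,MS24}. The limit law of the Tukey median is then non-normal, and \cite{MY26} recover equivalence with the sample mean by passing to a Hodges--Lehmann version of it. For scatter, the efficiency of S-estimators is known to approach one as $k$ grows, but they then become less able to reject outliers \citep{Roc96}. Our proofs use two theorems on spherical spin glasses, due to \cite{CS17} and \cite{HS23}. The idea of averaging a process over many nearly orthogonal maximizers to improve its concentration is due to \cite{Sub18}, and \cite{HS23} used it to get lower deviations at speed $k^2$. We need an arbitrarily large multiple of $k^2$, and we need it for an empirical process built on $n\ll k^2$ observations. The transfer to that process uses the Stein-kernel interpolation of \cite{NPV14}, applied to min--max statistics as in \cite{PT23}.

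\section{Deepest scatter and shape matrices}

We write $\|\cdot\|_\op$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the spectral, Frobenius and trace norms, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $P_n$ for the empirical measure of $X_1,\ldots,X_n$.

Scatter halfspace depth will be studied in the model
\begin{equation}\label{model}
X_i=\theta+S_i\Sigma^{1/2}Z_i\qquad(i=1,\ldots,n),
\end{equation}
where $\Sigma\in\mathcal{P}_k$, the $Z_i$ are standard $k$-variate normal, the $S_i$ are copies of a positive variable $S$, and all of these are independent. The law of $S$ does not depend on $k$ or $n$. We fix the scale by requiring $|S_1Z_{11}|$ to have median one, which makes $\Sigma$ the deepest matrix in the population. The model contains the normal distributions, for which $S$ is constant, and all multivariate $t$ distributions. No moment of $S$ is assumed finite. A deepest scatter matrix is a maximizer of $\HD_{\hat\theta}(\cdot,P_n)$, where $\hat\theta$ estimates the centre. Normalized to trace $k$, it maximizes the halfspace shape depth of \cite{PVB18}.

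When $P$ has no atom at $\theta$, the Tyler shape depth of a matrix $V\in\mathcal{P}_k$ with trace $k$ can be written
\begin{equation}\label{TD}
D_\theta(V,P)=\inf\big[\pr\{(X-\theta)^\T A(X-\theta)\ge0\}:A=A^\T,\ \tr(AV)=0\big];
\end{equation}
see Lemma~A.1 in \cite{PVB19}. A deepest shape matrix is a maximizer of $D_\theta(\cdot,P_n)$. Sample depths take finitely many values, so maximizers always exist.

Both depths are affine invariant and quasi-concave. For (\ref{HD}), quasi-concavity holds because each of the two probabilities is monotone in $v^\T\Gamma v$. For (\ref{TD}), subtracting a multiple of $V^{-1}$ from $A$ shows that the constraint may be relaxed to $\tr(AV)\ge0$, so each depth region is an intersection of halfspaces.

\section{Main results}\label{main}

Put $Y_i=1/S_i$ and $w_i=Y_i\varphi(Y_i)$, with generic versions $Y$ and $w$, and define
\[
\Gamma_L=\Sigma+\frac1{nE(w)}\sum_{i=1}^nw_i\,\Sigma^{1/2}(Z_iZ_i^\T-I_k)\Sigma^{1/2},
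\qquad
{\rm eff}=\frac{\{E(w)\}^2}{E(w^2)}.
\]
In the normal case, ${\rm eff}=1$ and $\Gamma_L$ is the sample covariance matrix about $\theta$, multiplied by the constant $S^{-2}$ that reflects our choice of scale.

A second constant is needed for the maximal depth. With $h_p$ the orthonormal Hermite polynomials, we have, for $y>0$,
\begin{equation}\label{herm}
\mathbb{I}(s^2\ge y^2)=2\{1-\Phi(y)\}+y\varphi(y)(s^2-1)+\psi_y(s),
\qquad
\psi_y=\sum_{p=4,6,\ldots}c_p(y)h_p .
\end{equation}
Let $\xi(t)=\sum_pE\{c_p(Y)^2\}t^p$. For a polynomial $\zeta(t)=\sum_{p\ge2}\gamma_p^2t^p$, let
\begin{equation}\label{CS}
\cE(\zeta)=\inf_f\frac12\int_0^1\Big\{\zeta''(t)f(t)+\frac1{f(t)}\Big\}dt,
\end{equation}
where $f$ ranges over the positive, concave and nonincreasing functions on $[0,1]$. For a power series $\zeta$, let $\cE(\zeta)$ be the increasing limit of these values along its truncations. We will see that $\cE(\xi)$ is finite.

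\begin{theorem}\label{Thscatter}
Consider model (\ref{model}), with $k\to\infty$ and $n/k\to\infty$. Let $\hat\theta$ and $\hat\Gamma$ satisfy $\|\Sigma^{-1/2}(\hat\theta-\theta)\|=O_P\{(k/n)^{1/2}\}$ and
\[
\HD_{\hat\theta}(\hat\Gamma,P_n)\ge\max_{\Gamma}\HD_{\hat\theta}(\Gamma,P_n)-o_P\{(k/n)^{1/2}\}.
\]
Then
\begin{itemize}
\item[(i)] $\|\Sigma^{-1/2}(\hat\Gamma-\Gamma_L)\Sigma^{-1/2}\|_F=o_P(kn^{-1/2})$;
\item[(ii)] $nk^{-2}\|\Sigma^{-1/2}\hat\Gamma\Sigma^{-1/2}-I_k\|_F^2\to1/{\rm eff}$ in probability;
\item[(iii)] $\max_\Gamma\HD_{\hat\theta}(\Gamma,P_n)=1/2-\{\cE(\xi)+o_P(1)\}(k/n)^{1/2}$.
\end{itemize}
\end{theorem}

The condition on $\hat\theta$ holds for the true centre and for the Tukey median; see the proof of Corollary~\ref{Corout}. The result applies to every deepest matrix, so it does not depend on how ties are broken.

The sample covariance matrix of the $Z_i$ has squared Frobenius error $\{1+o_P(1)\}k^2/n$. Hence ${\rm eff}$ is the efficiency of $\hat\Gamma$ relative to an oracle who observes the $S_i$. It equals one at the normal distribution. At the Cauchy distribution, where $Y$ is half-normal, it equals $3^{3/2}/(2\pi)\approx0.83$.

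Theorem~\ref{Thscatter} follows from a property of the process
\[
W_n(v)=-(nk)^{-1/2}\sum_{i=1}^n\psi_{Y_i}(v^\T Z_i)\qquad(v\in\Sph).
\]
This is the noise left in the slab probabilities once $\Gamma_L$ has been fitted. Moving away from $\Gamma_L$ adds a quadratic form to it, and depth improves only if the supremum goes down. Let $\cH(h)$ be the set of symmetric matrices $H$ with $\tr(H)=0$ and $hk\le\|H\|_1\le k$.

\begin{theorem}\label{Thprocess}
Let $Y$ have any fixed distribution on $(0,\infty)$, and let $k\to\infty$ and $n/k\to\infty$. Then (i) $\sup_vW_n(v)\le\cE(\xi)+o_P(1)$; (ii) for any $h\in[0,1]$,
\[
\inf_{H\in\cH(h)}\ \sup_{v\in\Sph}\{W_n(v)+v^\T Hv\}\ge\cE(\xi)+\frac{h^2}{18\{\cE(\xi)+1\}}-o_P(1).
\]
Both statements also hold for $-W_n$.
\end{theorem}

Thus no traceless quadratic form, even one chosen after seeing the data, lowers the supremum to first order. A union bound over $H$ costs a factor $\exp(Ck^2)$, whereas the usual concentration inequality for a supremum only gives $\exp(-ck)$. The proof closes this gap by replacing the direction $v$ with a frame of $mk$ directions, for a large constant $m$, and averaging over the frame. We show that this costs almost nothing in the supremum, while it makes the variance of order $1/(mk^2)$. The averaged process can then be compared with a Gaussian one when $n/k\to\infty$, because the data contain $nk\gg k^2$ independent normal variables.

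\section{Tyler shape depth}\label{tyler}

Let $P$ now be any elliptical distribution with known centre $\theta$ and no atom at $\theta$. By affine invariance, we take its shape to be $I_k$. For a general shape $V_0$, the results apply after replacing each estimator $V$ with $kV_0^{-1/2}VV_0^{-1/2}/\tr(V_0^{-1}V)$. The directions $U_i=(X_i-\theta)/\|X_i-\theta\|$ are uniform on $\Sph$. Let $\alpha_k=\pr(kU_{11}^2\ge1)$, let $d_k$ be the density of $kU_{11}^2$ at one, and put
\[
\mathbb{G}_n(v)=n^{-1/2}\sum_{i=1}^n\big[\mathbb{I}\{k(v^\T U_i)^2\ge1\}-\alpha_k\big].
\]
Although (\ref{TD}) involves all quadratic forms, only a $(k-1)$-dimensional family of them matters asymptotically.

\begin{theorem}\label{Thfixed}
Fix $k\ge3$. As $n\to\infty$, uniformly over bounded sets of traceless symmetric matrices $H$,
\[
n^{1/2}\{D_\theta(I_k+n^{-1/2}H,P_n)-\alpha_k\}=\inf_{v\in\Sph}\{\mathbb{G}_n(v)-d_kv^\T Hv\}+o_P(1).
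\]
Moreover, any deepest shape matrix $\hat V$ satisfies $\hat V-I_k=O_P(n^{-1/2})$.
\end{theorem}

Since $\mathbb{G}_n$ converges weakly to a Gaussian process, the case $H=0$ gives the limiting null distribution of the depth-based test of \cite{PVB19}. Theorem~\ref{Thprocess} allows us to let the dimension grow. Let $\hat V_T$ be the M-estimator of shape of \cite{Tyl87}, and let $\xi_1$ be the series $\xi$ associated with $Y\equiv1$.

\begin{theorem}\label{Thtyler}
For any choice of deepest shape matrix $\hat V$ and any $\delta>0$,
\begin{align*}
&\lim_{k\to\infty}\limsup_{n\to\infty}\ \pr\big(\|\hat V-\hat V_T\|_1>\delta\|\hat V_T-I_k\|_1\big)=0,\\
&\lim_{k\to\infty}\limsup_{n\to\infty}\ \pr\big[\,|(n/k)^{1/2}\{\alpha_k-D_\theta(\hat V,P_n)\}-\cE(\xi_1)|>\delta\big]=0.
\end{align*}
\end{theorem}

The deepest shape was conceived as a median version of $\hat V_T$. In high dimensions the two agree to first order, whatever the tails of $P$.

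This theorem is weaker than Theorem~\ref{Thscatter} in two respects. First, it is stated in trace norm. The expansion in Theorem~\ref{Thfixed} is one-sided, and our argument does not exclude a few very negative eigenvalues of $\hat V-\hat V_T$. Second, the limits are iterated. Here some requirement beyond $n/k\to\infty$ is unavoidable. If $n\le k(k+1)/2$, the matrices $U_iU_i^\T$ are almost surely linearly independent. Any $V$ then lies outside the cone generated by some $n-1$ of them, so its depth is at most $1/n$. Scatter halfspace depth is thus fully efficient at sample sizes for which Tyler shape depth is degenerate.

\section{Two applications}

\subsection{Efficiency in the presence of outliers}

\begin{corollary}\label{Corout}
In the setting of Theorem~\ref{Thscatter}, replace $o\{(nk)^{1/2}\}$ of the observations with arbitrary points, which may depend on the whole sample. Let $\hat\theta$ be the Tukey median of the modified sample and $\hat\Gamma$ a deepest scatter matrix of that sample. Then conclusions (i) and (ii) still hold.
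\end{corollary}

The sample covariance matrix is ruined by a single outlier, and Tyler's estimator breaks down at contamination level $1/k$ \citep{DT05}. When $n\ll k^3$, the corollary allows levels far above $1/k$ with no loss of efficiency.

The number of outliers cannot be increased for this estimator. Moving the first $c(nk)^{1/2}$ observations to a known centre adds $c/2+o_P(1)$ to $W_n$ in expansion (\ref{expan}) below. This shifts $\hat\Gamma$ by a multiple of $\Sigma$ whose standardized Frobenius norm is of order $kn^{-1/2}$.

\subsection{Inference on contrasts}

\begin{corollary}\label{CorCLT}
In the setting of Theorem~\ref{Thscatter}, assume that $\hat\Gamma$ is affine equivariant. For any sequence of traceless symmetric matrices $B$ with $\|B\|_F=1$, the statistic $n^{1/2}\tr(B\Sigma^{-1/2}\hat\Gamma\Sigma^{-1/2})$ converges in distribution to $N(0,2/{\rm eff})$.
\end{corollary}

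The barycentre of the deepest region about the Tukey median is such an estimator. As an example, suppose that $\Sigma_{12}=0$. Then the correlation coefficient computed from $\hat\Gamma$ for the first two variables is asymptotically normal with variance $1/(n\,{\rm eff})$. For Gaussian data, the usual critical values may therefore be used with the deepest scatter matrix.

\section{Perspectives for future research}

We do not know whether exact maximizers of scatter halfspace depth are equivalent to $\Gamma_L$ in spectral norm, nor what happens when $n/k$ stays bounded. For Tyler shape depth, it remains to find the smallest growth of $n$ under which Theorem~\ref{Thtyler} holds, and to decide whether the Frobenius norm can replace the trace norm. Finally, our results give no rate for the approach to the limiting efficiency. Obtaining one by our method would require a quantitative form of the result of \cite{HS23} used below.

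\appendix
\section{Appendix}

Unless $k$ is said to be fixed, limits are taken as $k\to\infty$ and $n/k\to\infty$. The vectors $u$ and $v$ range over $\Sph$, and $C$ denotes constants free of $k$ and $n$. For $\zeta(t)=\sum_{p\ge2}\gamma_p^2t^p$, we let $G_\zeta$ be the centred Gaussian process on $\Sph$ with covariance $\zeta(u^\T v)/k$. Besides Dudley's entropy bound and Gaussian concentration, we use four known results.

\begin{itemize}
\item[(R1)] Consider a class of sets with Vapnik--Chervonenkis dimension $O(k)$, each having probability at most $\sigma^2$, where $\sigma\in(0,1]$ is fixed. Then
\[
\limsup\,(n/k)^{1/2}E(\sup|P_n-P|)\le C\sigma\{\log(4e^2/\sigma)\}^{1/2}
\]
\citep[Theorem~13.7]{BLM13}. This applies to Boolean combinations of a bounded number of halfspaces of $\R^{2k}$.
\item[(R2)] For bounded weights $w_i$ independent of the $Z_i$, we have
$E\|n^{-1}\sum_iw_i(Z_iZ_i^\T-I_k)\|_\op\le C(k/n)^{1/2}$.
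This is Bernstein's inequality on a net, as in \citet[\S\,4.6]{Ver18}.
\item[(R3)] If $\zeta$ is a polynomial, then $\sup_vG_\zeta(v)\to\cE(\zeta)$ in probability \citep[Theorem~1]{CS17}.
\item[(R4)] If $\zeta$ is a nonzero polynomial and $\delta,\varepsilon>0$, then there is $c>0$ such that, with probability tending to one, there are at least $e^{ck}$ unit vectors at which $G_\zeta\ge\cE(\zeta)-\varepsilon$ and whose pairwise inner products are at most $\delta^2$ in absolute value. This is Corollary~1.7 of \cite{HS23} for a model without linear term; see the remark that follows it.
\end{itemize}

Call $\zeta$ regular if $\zeta(1)<\infty$ and $\zeta(1)-\zeta(u^\T v)\le\|u-v\|$ for all $u,v$. Decreasing the coefficients preserves regularity. For any $y$,
\begin{equation}\label{arcs}
\pr\big[\mathbb{I}\{(u^\T Z_1)^2\ge y^2\}\ne\mathbb{I}\{(v^\T Z_1)^2\ge y^2\}\big]\le\|u-v\|.
\end{equation}
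To see this, condition on the length of the projection of $Z_1$ on a plane containing $u$ and $v$. Each event is then a union of two arcs. One is obtained from the other by a rotation through the angle $\vartheta$ between $u$ and $v$, so they differ with probability at most $2\vartheta/\pi\le\|u-v\|$.

By orthogonality of the terms in (\ref{herm}), it follows that $\xi(1)-\xi(u^\T v)\le\|u-v\|/2$. Hence $\xi(t)+\lambda^2t^2$ is regular for $0\le\lambda\le1/3$. We write $\xi_\rho(t)=\xi(\rho^2t)$ for $\rho\in(0,1)$.

We first extend (R3) and (R4) to regular series.

\begin{lemma}\label{Lgauss}
There is a function $\omega$, with $\omega(x)\to0$ as $x\to0$, such that the following holds for every nonzero regular $\zeta$.
(i) $\sup_v|G_\zeta(v)|\le\omega\{\zeta(1)\}+o_P(1)$, and $\sup_{\|u-v\|\le r}|G_\zeta(u)-G_\zeta(v)|\le\omega(r)+o_P(1)$ for any $r>0$.
(ii) $\cE(\zeta)$ is finite, and (R3) and (R4) hold for $\zeta$.
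(iii) $\cE(\zeta+\lambda^2t^2)\ge\cE(\zeta)+\lambda^2/\{2\cE(\zeta)+2\}$ for $0\le\lambda\le1/3$.
In addition, (iv) $\cE(\xi_\rho)\to\cE(\xi)$ as $\rho\to1$.
\end{lemma}

\begin{proof}
In the canonical metric of $k^{1/2}G_\zeta$, the sphere is covered by $(1+C/x^2)^k$ balls of radius $x$. Dudley's bound gives (i) in expectation, and Gaussian concentration gives it in probability.

Write $G_\zeta$ as the sum of independent processes associated with a truncation of $\zeta$ and with the remainder. By (i), the second process is uniformly small when the truncation is long, which gives (ii). Decomposing $\xi$ into $\xi_\rho$ and $\xi-\xi_\rho$ gives (iv) in the same way.

For (iii), it suffices to treat polynomials. Let $\cE_\lambda=\cE(\zeta+\lambda^2t^2)$. The value of the functional (\ref{CS}) for $\zeta+\lambda^2t^2$ at $f$ is its value for $\zeta$ plus $\lambda^2\int f$. Also $\int f\ge1/\int f^{-1}$, and $\limsup\int f^{-1}\le2\cE_\lambda$ along a minimizing sequence. Thus $\cE_\lambda\ge\cE(\zeta)+\lambda^2/(2\cE_\lambda)$. Finally, (R3) gives $\cE_\lambda\le\cE(\zeta)+\lambda\cE(t^2)=\cE(\zeta)+2^{1/2}\lambda\le\cE(\zeta)+1$.
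\end{proof}

Let $\cF(N,\kappa)$ be the set of frames $F=(v_1,\ldots,v_N)$, that is, of $k\times N$ matrices with unit columns, such that $\|F\|_\op^2\le\kappa$. For a function $q$ on the sphere and a symmetric matrix $H$, write
\[
q[F]=\frac1N\sum_{j=1}^Nq(v_j),\qquad H[F]=\frac1N\tr(F^\T HF).
\]
The next lemma builds frames from the points given by (R4). What matters is that $\gamma$ depends neither on $m$ nor on $\eta$.

\begin{lemma}\label{Lframe}
Fix $c>0$, $\delta\in(0,1/5]$, $\eta>0$ and a positive integer $m$, and let $\gamma=\min(1,c/2)$. The following holds for $k$ large. Let $\mathcal{A}$ be a set of at least $e^{ck}$ unit vectors whose pairwise inner products are at most $\delta^2$ in absolute value. Then there is a frame in $\cF(mk,2m/\gamma)$ whose columns are within distance $8\delta$ of $\mathcal{A}$ and satisfy $|v_i^\T v_j|\le\eta$ for $i\ne j$.
\end{lemma}

\begin{proof}
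If $M$ points of $\mathcal{A}$ have inner product at least $2\delta$ with a given unit vector, the squared norm of their sum lies between $4\delta^2M^2$ and $M+\delta^2M^2$. Hence $M\le\delta^{-2}$. The unit sphere of a $d$-dimensional subspace has a $1/2$-net of size $5^d$. Therefore, at most $5^d\delta^{-2}$ points of $\mathcal{A}$ have a projection of norm at least $4\delta$ on that subspace.

Suppose that $v_1,\ldots,v_{j-1}$ have been chosen. Let $L$ be spanned by the eigenvectors of $\sum_{i<j}v_iv_i^\T$ with eigenvalue above $m/\gamma$, so that $\dim L\le\gamma k$. Put $\ell=\lceil4/\eta^2\rceil$. For $J\subset\{1,\ldots,j-1\}$ with $|J|\le\ell$, let $L_J$ be spanned by $L$ and the $v_i$ with $i\in J$. For $k$ large,
\[
(mk+1)^\ell\,5^{\gamma k+\ell}\delta^{-2}<e^{ck},
\]
so some $a\in\mathcal{A}$ has a projection of norm below $4\delta$ on every $L_J$.

Start from $J=\emptyset$, and let $a_J$ be the projection of $a$ on $L_J^\perp$. As long as $|a_J^\T v_i|>\eta/2$ for some $i<j$, add such an $i$ to $J$. Each addition lowers $\|a_J\|^2$ by more than $\eta^2/4$, so the procedure stops with $|J|\le\ell$. At that point $\|a-a_J\|<4\delta$ and $\|a_J\|\ge1/2$. The vector $v_j=a_J/\|a_J\|$ is thus within $8\delta$ of $a$, satisfies $|v_j^\T v_i|\le\eta$ for $i<j$, and is orthogonal to $L$.

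Adding $v_jv_j^\T$ leaves the matrix unchanged on $L$, and gives eigenvalues at most $m/\gamma+1$ on $L^\perp$. By induction, the spectral norm never exceeds $m/\gamma+1\le2m/\gamma$.
\end{proof}

We can now solve the Gaussian version of the min--max problem.

\begin{lemma}\label{Lminmax}
Fix $\rho\in(0,1)$, $h\in[0,1]$ and $\varepsilon>0$, and let $G=G_{\xi_\rho}$ and $\cE_*=\cE(\xi_\rho+h^2t^2/9)$. There are constants $m$, $\kappa$ and $K_0$ and, for $k$ large, deterministic sets $\cF_0\subset\cF(mk,\kappa)$ and $\cH_0\subset\cH(h)$, with at most $\exp(K_0k^2)$ elements each, such that
(i) for each $H\in\cH(h)$, some $H'\in\cH_0$ satisfies $|H[F]-H'[F]|\le\varepsilon$ for all $F\in\cF_0$;
(ii) with probability tending to one,
\[
\min_{H\in\cH_0}\max_{F\in\cF_0}(G[F]+H[F])\ge\cE_*-7\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\lambda=h/3$. Let $Q$ be a symmetric Gaussian matrix, independent of $G$, such that $v^\T Qv$ has covariance $(u^\T v)^2/k$. Then $\|Q\|_\op\to2^{1/2}$ and $\tr(Q)/k\to0$ in probability, and $G(v)+\lambda v^\T Qv$ is the process associated with $\xi_\rho+\lambda^2t^2$. Choose $\delta\le1/5$ with $\omega(8\delta)<\varepsilon$. Let $c$ be given by (R4) for this process, and let $\gamma=\min(1,c/2)$. Then choose an integer $m$ with
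\begin{equation}\label{choicem}
\frac{m\varepsilon^2}{4\xi(1)}>\log\Big(1+\frac4{\varepsilon\gamma}\Big).
\end{equation}
Put $N=mk$ and $\kappa=2m/\gamma$. Let $\cF_*$ be the set of frames in $\cF(N,\kappa)$ with $|v_i^\T v_j|\le\kappa^{-1/2}$ for $i\ne j$, and define
\[
\Psi(H)=\sup_{F\in\cF_*}(G[F]+H[F]).
\]

\emph{Concentration.} Since $\xi_\rho(t)\le\xi(1)t^4$ and $\|F^\T F\|_F^2\le\kappa N$, any $F\in\cF_*$ satisfies
\[
{\rm var}(G[F])\le\frac{\xi(1)}{kN^2}\big(N+\kappa^{-1}\|F^\T F\|_F^2\big)\le\frac{2\xi(1)}{mk^2}.
\]
Consequently, for each deterministic $H$,
\begin{equation}\label{conc}
\pr\{|\Psi(H)-E\Psi(H)|\ge\varepsilon\}\le2\exp\Big\{-\frac{m\varepsilon^2k^2}{4\xi(1)}\Big\}.
\end{equation}

\emph{One matrix with a large mean.} By Lemmas~\ref{Lgauss} and~\ref{Lframe}, $\Psi(\lambda Q)\ge\cE_*-2\varepsilon$ with probability tending to one. The traceless part of $\lambda Q$ has spectral norm at most $h/2$ with probability tending to one. Conditioning on $Q$ thus yields, for $k$ large, a deterministic traceless $H_*$ with $\|H_*\|_\op\le h/2$ and $\pr\{\Psi(H_*)\ge\cE_*-3\varepsilon\}\ge1/2$. By (\ref{conc}), $E\Psi(H_*)\ge\cE_*-4\varepsilon$.

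\emph{All matrices have a large mean.} Take $H\in\cH(h)$, and let $s_j(H)$ be the sum of its $j$ largest eigenvalues. This is concave in $j$, vanishes at $j=0$ and $j=k$, and has maximum $\|H\|_1/2\ge hk/2$. Hence
\[
s_j(H)\ge(h/2)\min(j,k-j)\ge s_j(H_*)\qquad(j=0,\ldots,k).
\]
The eigenvalues of $H$ therefore majorize those of $H_*$. By Birkhoff's theorem, $H_*$ is a convex combination of matrices $OHO^\T$ with $O$ orthogonal. The function $H\mapsto E\Psi(H)$ is convex. It is also invariant under orthogonal conjugation, because $\cF_*$ and the law of $G$ are rotation invariant. It follows that $E\Psi(H)\ge E\Psi(H_*)\ge\cE_*-4\varepsilon$.

\emph{Nets.} Let $\cH_0$ be a maximal $(\varepsilon\gamma k/2)$-separated subset of $\cH(h)$ in trace norm. By comparison of volumes, it has at most $\{1+4/(\varepsilon\gamma)\}^{k^2}$ elements. Since $|H[F]-H'[F]|\le\kappa\|H-H'\|_1/N$ on $\cF(N,\kappa)$, it satisfies (i). By (\ref{choicem}) and (\ref{conc}), $\min_{\cH_0}\Psi\ge\cE_*-5\varepsilon$ with probability tending to one.

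Finally, let $\cF_0$ be a maximal $r$-separated subset of $\cF_*$ in spectral norm. It has at most $(1+2\kappa^{1/2}/r)^{mk^2}$ elements. Replacing a frame with a nearest element of $\cF_0$ moves each column by at most $r$. It therefore changes $G[F]$ by at most $\omega(r)+o_P(1)$, and $H[F]$ by at most $2\kappa^{1/2}r$. Taking $r$ small gives (ii).
\end{proof}

To return to the data, let $T_\rho f(s)=Ef\{\rho s+(1-\rho^2)^{1/2}Z_{11}\}$, so that $T_\rho h_p=\rho^ph_p$. Let $W_n^\rho$ be defined as $W_n$, with $T_\rho\psi_y$ in place of $\psi_y$. Its covariance is that of $G_{\xi_\rho}$.

\begin{lemma}\label{Lcompare}
Fix $\rho\in(0,1)$, $\kappa$ and $K_0$, and let $N\ge1$ depend on $k$ in any way. Let $\cF_0\subset\cF(N,\kappa)$ be a deterministic set of frames and $\cH_0$ a deterministic set of symmetric matrices, with at most $\exp(K_0Nk)$ elements each. Put $\mathcal{M}(q)=\min_{H\in\cH_0}\max_{F\in\cF_0}(q[F]+H[F])$. Then, for any $g$ with bounded continuous first and second derivatives,
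\[
Eg\{\mathcal{M}(\pm W_n^\rho)\}-Eg\{\mathcal{M}(G_{\xi_\rho})\}\to0.
\]
\end{lemma}

\begin{proof}
Let $x_F=\pm W_n^\rho[F]$ and $y_F=G_{\xi_\rho}[F]$ for $F\in\cF_0$, with $x$ and $y$ independent. For $\beta=KNk$, with $K\ge1$ fixed, define
\[
\mathcal{M}_\beta(x)=-\frac1\beta\log\sum_{H\in\cH_0}\Big\{\sum_{F\in\cF_0}e^{\beta(x_F+H[F])}\Big\}^{-1}.
\]
This differs from the min--max by at most $K_0/K$. Its first derivatives are nonnegative and sum to one, and the absolute values of its second derivatives sum to at most $4\beta$. For $J=g\circ\mathcal{M}_\beta$, the latter sum is thus at most $C\beta$. As $K$ is arbitrary, it suffices to show that $EJ(x)-EJ(y)\to0$.

Condition on $Y_1,\ldots,Y_n$. Put $f_i=T_\rho\psi_{Y_i}$ and $\tilde f_i=\int_0^1T_rf_i\,dr/r$. Comparing Hermite coefficients gives $f_i(s)=s\tilde f_i'(s)-\tilde f_i''(s)$. By (\ref{herm}), $|f_i''|$ is bounded by a constant depending only on $\rho$. The same holds for $|\tilde f_i''|$, since $(T_rf)''=r^2T_r(f'')$. Both functions are even, so their first derivatives vanish at zero. Applying these derivatives coordinatewise, define
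\[
a_{i,F}(z)=Ff_i'(F^\T z),\qquad\tilde a_{i,F}(z)=F\tilde f_i'(F^\T z)\qquad(z\in\R^k).
\]
Because $\|F\|_\op^2\le\kappa$, these maps are $C$-Lipschitz, and their squared norms at $Z_i$ have expectation at most $CN$.

Gaussian integration by parts shows that, for $\phi$ with bounded gradient,
\[
E\{x_F\phi(x)\}=\sum_{F'}E\{\Lambda_{FF'}\partial_{F'}\phi(x)\},\qquad
\Lambda_{FF'}=\frac1{nkN^2}\sum_{i=1}^n\tilde a_{i,F}(Z_i)^\T a_{i,F'}(Z_i).
\]
The same identity holds for $y$, with $\Lambda$ replaced by the covariance matrix $\Lambda^0$ of $y$. Differentiating $t\mapsto EJ\{t^{1/2}x+(1-t)^{1/2}y\}$, we obtain
\[
|EJ(x)-EJ(y)|\le C\beta\,E\max_{F,F'}|\Lambda_{FF'}-\Lambda^0_{FF'}|.
\]
It remains to prove that the last expectation, averaged over the $Y_i$, is $o\{1/(Nk)\}$.

By polarization, $nkN^2\Lambda_{FF'}=(R_+^2-R_-^2)/4$, where
\[
R_\pm^2=\sum_{i=1}^n\|\tilde a_{i,F}(Z_i)\pm a_{i,F'}(Z_i)\|^2 .
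\]
Each $R_\pm$ is a $C$-Lipschitz function of the $nk$ standard normal entries of $Z_1,\ldots,Z_n$, and $E(R_\pm^2)\le CnN$. There are at most $\exp(2K_0Nk)$ pairs of frames, so Gaussian concentration gives $E\max|R_\pm-ER_\pm|^2\le CNk$. Therefore
\[
E\max|R_\pm^2-E(R_\pm^2)|\le C\{(nN)^{1/2}(Nk)^{1/2}+Nk\},
\]
that is, $E\max|\Lambda-E\Lambda|\le C(k/n)^{1/2}/(Nk)$.

Taking $\phi$ linear shows that $E\Lambda$ is the conditional covariance matrix of $x$. It is given by the same formula as $\Lambda^0$, with $E\{c_p(Y)^2\}$ replaced by $n^{-1}\sum_ic_p(Y_i)^2$. Hence
\[
|E\Lambda_{FF'}-\Lambda^0_{FF'}|\le\frac{\delta_n\|F^\T F'\|_F^2}{kN^2}\le\frac{\kappa\delta_n}{Nk},
\qquad
\delta_n=\sum_p\Big|\frac1n\sum_{i=1}^nc_p(Y_i)^2-E\{c_p(Y)^2\}\Big| .
\]
The law of large numbers and dominated convergence give $E(\delta_n)\to0$, which ends the proof.
\end{proof}

\begin{lemma}\label{Lsmooth}
The quantities
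\[
\limsup E\sup_v|W_n(v)-W_n^\rho(v)|,\qquad
\limsup E\sup_{\|u-v\|\le r}|W_n(u)-W_n(v)|
\]
tend to zero as $\rho\to1$ and as $r\to0$, respectively.
\end{lemma}

\begin{proof}
Write $I_y(s)=\mathbb{I}(s^2\ge y^2)$. By (\ref{herm}),
\[
\psi_y(s)-T_\rho\psi_y(s)=I_y(s)-T_\rho I_y(s)-(1-\rho^2)y\varphi(y)(s^2-1).
\]
By (R2), the last term contributes at most $C(1-\rho^2)$. Let $Z_i^\rho=\rho Z_i+(1-\rho^2)^{1/2}Z_i'$, where the $Z_i'$ are independent copies of the $Z_i$. By Jensen's inequality, the remaining terms contribute at most
\[
(nk)^{-1/2}E\sup_v\Big|\sum_i\{I_{Y_i}(v^\T Z_i)-I_{Y_i}(v^\T Z_i^\rho)\}\Big|.
\]
Each summand is the difference of the indicators of two events, on each of which exactly one of $I_{Y_i}(v^\T Z_i)$ and $I_{Y_i}(v^\T Z_i^\rho)$ equals one. These events are Boolean combinations of four halfspaces in the variable $(Z_i,Z_i^\rho)/Y_i$. They have the same probability, which is free of $v$ and $k$ and tends to zero as $\rho\to1$. So (R1) gives the first claim.

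For the second claim, the indicator in (\ref{herm}) is handled by (R1) and (\ref{arcs}), and the quadratic term contributes at most $Cr$ by (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thprocess}]
(i) Apply Lemma~\ref{Lcompare} with $N=\kappa=1$, $\cH_0=\{0\}$, and $\cF_0$ an $r$-net of the sphere of size at most $(1+2/r)^k$. Together with Lemma~\ref{Lgauss}(ii), it shows that the maximum of $\pm W_n^\rho$ over the net is at most $\cE(\xi_\rho)+o_P(1)$. Now let $r\to0$ and $\rho\to1$, using Lemmas~\ref{Lsmooth} and~\ref{Lgauss}(iv).

(ii) Take the sets $\cF_0$ and $\cH_0$ of Lemma~\ref{Lminmax}, and apply Lemma~\ref{Lcompare} with $N=mk$ and a smooth step function $g$. With probability tending to one, $\mathcal{M}(\pm W_n^\rho)\ge\cE_*-8\varepsilon$. On this event, Lemma~\ref{Lminmax}(i) provides, for every $H\in\cH(h)$, a frame with $\pm W_n^\rho[F]+H[F]\ge\cE_*-9\varepsilon$. An average over a frame cannot exceed the supremum over the sphere. Hence, by Lemma~\ref{Lgauss}(iii),
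\[
\inf_{H\in\cH(h)}\sup_v\{\pm W_n^\rho(v)+v^\T Hv\}\ge\cE(\xi_\rho)+\frac{h^2}{18\{\cE(\xi_\rho)+1\}}-9\varepsilon .
\]
Let $\varepsilon\to0$, then $\rho\to1$, using Lemmas~\ref{Lsmooth} and~\ref{Lgauss}(iv) again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thscatter}]
By affine invariance, take $\theta=0$ and $\Sigma=I_k$. Put $\epsilon_n=(k/n)^{1/2}$ and $\cE=\cE(\xi)$. By (R2), $\|\Gamma_L-I_k\|_\op=O_P(\epsilon_n)$.

Let $A(v,a,b)=\{x:|v^\T x-a|^2\ge b\}$. The variable $v^\T X_1$ has a symmetric distribution that is free of $v$ and $k$. Its density is continuous at one, where it equals $E(w)$. Hence
\[
P\{A(v,a,b)\}=1/2-E(w)(b-1)+o(|a|+|b-1|).
\]
As $(a,b)\to(0,1)$, the symmetric difference of $A(v,a,b)$ and $A(v,0,1)$ has vanishing probability, uniformly in $v$ and $k$. By (R1), uniformly over $v$ and over $|a|+|b-1|\le C\epsilon_n$,
\[
P_n\{A(v,a,b)\}=P_n\{A(v,0,1)\}-E(w)(b-1)+o_P(\epsilon_n).
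\]
The same holds with a strict inequality in the definition of $A(v,a,b)$. Moreover, (\ref{herm}) gives, uniformly in $v$,
\[
P_n\{A(v,0,1)\}=1/2+E(w)(v^\T\Gamma_Lv-1)-\epsilon_nW_n(v)+O_P(n^{-1/2}),
\]
and $n^{-1/2}=o(\epsilon_n)$. Put $\Gamma(H)=\Gamma_L+\epsilon_nH/E(w)$. Taking $a=v^\T\hat\theta$ and $b=v^\T\Gamma(H)v$, we obtain, uniformly over $\|H\|_\op\le2\cE+1$,
\begin{equation}\label{expan}
\epsilon_n^{-1}\big[1/2-\HD_{\hat\theta}\{\Gamma(H),P_n\}\big]=\sup_v|W_n(v)+v^\T Hv|+o_P(1).
\end{equation}

Write $H=H_0+\tau I_k$ with $\tr(H_0)=0$. For $h\in(0,1)$, consider the convex body
\[
\mathcal{K}=\{H:\|H_0\|_1\le hk,\ |\tau|\le h,\ \|H\|_\op\le2\cE+1\}.
\]
The supremum in (\ref{expan}) is the larger of
\[
\sup_v\{W_n(v)+v^\T H_0v\}+\tau,\qquad\sup_v\{-W_n(v)-v^\T H_0v\}-\tau.
\]
By Theorem~\ref{Thprocess}, it has the following properties, uniformly over $\mathcal{K}$. It is at most $\cE+o_P(1)$ at $H=0$. It is at least $\cE+|\tau|-o_P(1)$ everywhere. It is at least $\cE+\Delta-o_P(1)$ when $\|H_0\|_1=hk$, where $\Delta=h^2/(18\cE+18)$. It is at least $\cE+1-o_P(1)$ when $\|H\|_\op=2\cE+1$. In particular, it is at least $\cE+\Delta-o_P(1)$ on the whole boundary of $\mathcal{K}$.

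Write $\hat\Gamma=\Gamma(\hat H)$. If $\hat H\notin\mathcal{K}$, the segment from $0$ to $\hat H$ meets the boundary of $\mathcal{K}$. By quasi-concavity, the depth at the meeting point is at least $\HD_{\hat\theta}(\Gamma_L,P_n)-o_P(\epsilon_n)$. In view of the bounds above, this has probability tending to zero. Thus, with probability tending to one, $\hat H\in\mathcal{K}$ and
\[
\|\hat H\|_F^2\le\|\hat H\|_\op\|\hat H\|_1\le2(2\cE+1)hk.
\]
Since $h$ is arbitrary, (i) follows. Applying the argument to an exact maximizer gives (iii).

For (ii), expand $\|\sum_iw_i(Z_iZ_i^\T-I_k)\|_F^2$. The diagonal terms sum to $nk^2\{E(w^2)+o_P(1)\}$. The off-diagonal terms, taken for $i<j$, are centred and uncorrelated with variance $O(k^2)$, so their sum is $O_P(nk)$. This proves (ii) for $\Gamma_L$, and (i) transfers it to $\hat\Gamma$.
\end{proof}

The results of \S\,\ref{tyler} rely on an extremal property of Gaussian quadratic forms. The value of the minimum below was found by \cite{PVB17}; we also need to know where it is attained. The variational argument is in the style of \cite{SB03}.

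\begin{lemma}\label{Lquad}
For $k\ge3$, let $p(\lambda)=\pr(\sum_j\lambda_jZ_{1j}^2\ge0)$. Then $p$ is continuously differentiable near any $\lambda$ with at least three nonzero entries. Among nonzero vectors whose entries sum to zero, $p$ is minimal exactly at the positive multiples of $(k-1,-1,\ldots,-1)$ and their permutations.
\end{lemma}

\begin{proof}
Put $Q=\sum_j\lambda_jZ_{1j}^2$. With three nonzero entries, the characteristic function $\phi$ of $Q$ is integrable, locally uniformly in $\lambda$. So $Q$ has a continuous density $f$ that vanishes at infinity. Differentiating the inversion formula $p=1/2+\pi^{-1}\int_0^\infty{\rm Im}\{\phi(t)\}\,dt/t$ gives $\partial p/\partial\lambda_j=g(\lambda_j)$, where
\[
g(x)=\frac1\pi\int_0^\infty{\rm Re}\Big\{\frac{\phi(t)}{1-2ixt}\Big\}dt=E\{f(-x\chi_2^2)\}.
\]
This proves the first claim. It also shows that $g'(x)$ is jointly continuous in $x\ne0$ and $\lambda$.

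A minimizer $\lambda$ exists by compactness and scale invariance. A vector with two nonzero entries gives $p=1/2$. The vector $(k-1,-1,\ldots,-1)$ gives less, by Jensen's inequality for the strictly convex function $x\mapsto\pr(\chi^2_1\ge x)$ on $(0,\infty)$. So $\lambda$ has at least three nonzero entries, and Lagrange's condition gives $g(\lambda_j)=c$ for all $j$, for some $c>0$.

As $\lambda$ has entries of both signs and $f$ vanishes at infinity, $f$ exceeds $c$ somewhere on each half-line. The law of $Q$ is self-decomposable, hence unimodal \citep{Yam78}. The set $\{f>c\}$ is therefore an interval $(-y_0,y_1)$ containing zero. In particular $g(0)=f(0)>c$, so no entry of $\lambda$ vanishes. For $x>0$,
\[
2xe^{y_0/(2x)}\{g(x)-c\}=\int_0^\infty\{f(-y)-c\}e^{(y_0-y)/(2x)}dy,
\]
and the right-hand side has a negative derivative in $x$. So $g=c$ at a single positive point $a$, and $g'(a)<0$. Similarly, $g=c$ at a single negative point.

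If two entries of $\lambda$ were equal to $a$, replace them with $a+s$ and $a-s$. The derivative of $p$ in $s$ would be $2sg'(a)+o(s)$, contradicting minimality. Hence one entry is positive, and the others are equal and negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thfixed}]
Here $k$ is fixed. For $A\ne0$, write $p(A)=\pr(U_1^\T AU_1\ge0)$, and let $\mathbb{G}_n(A)$ be the centred and scaled empirical process at this event. These events form a Vapnik--Chervonenkis class and depend continuously on $A$ in $L^2$. So $\mathbb{G}_n$ is bounded in probability and asymptotically equicontinuous on compact sets of nonzero matrices.

Let $V=I_k+n^{-1/2}H$. Up to a positive factor, the nonzero matrices in (\ref{TD}) are $A=B-\tau I_k$, where $\tr(B)=0$, $\|B\|_F^2=1-1/k$ and $\tau=n^{-1/2}\tr(BH)/k$. Hence the left-hand side of the expansion equals
\[
\inf_B\big[n^{1/2}\{p(B-\tau I_k)-\alpha_k\}+\mathbb{G}_n(B)\big]+o_P(1).
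\]
By Lemma~\ref{Lquad}, $p(B)\ge\alpha_k$, with equality exactly on $\mathcal{B}=\{vv^\T-I_k/k:v\in\Sph\}$. Outside any neighbourhood of $\mathcal{B}$, the first term thus tends uniformly to infinity. Inside a small neighbourhood, the same lemma gives
\[
n^{1/2}\{p(B-\tau I_k)-p(B)\}=-d(B)\tr(BH)+o(1)
\]
uniformly, with $d$ continuous. On $\mathcal{B}$, we have $p(B-\tau I_k)=\pr(kU_{11}^2\ge1+k\tau)$, so $d(B)=d_k$, and $\tr(BH)=v^\T Hv$. Shrinking the neighbourhood gives the expansion.

A traceless $H$ has largest eigenvalue at least $\|H\|_\op/(k-1)$. For $K$ large, the expansion therefore shows that, with probability close to one, the depth is smaller on the whole sphere $\|H\|_\op=K$ than at $H=0$. Quasi-concavity then confines $n^{1/2}(\hat V-I_k)$ to the inside of that sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thtyler}]
Multiplying the $U_i$ by independent $\chi_k$ variables, we may write $U_i=Z_i/\|Z_i\|$. Let $L_n$ be the traceless part of $n^{-1}\sum_iZ_iZ_i^\T$, and put $\epsilon_n=(k/n)^{1/2}$. For fixed $k$, Theorem~\ref{Thfixed} gives, uniformly over $H\in\cH(0)$,
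\begin{align*}
&\epsilon_n^{-1}\{\alpha_k-D_\theta(I_k+L_n+\epsilon_nH/d_k,P_n)\}=\sup_v\{\tilde W_n(v)+v^\T Hv\}+o_P(1),\\
&\tilde W_n(v)=-k^{-1/2}\mathbb{G}_n(v)+\epsilon_n^{-1}d_kv^\T L_nv .
\end{align*}
Also for fixed $k$, we have the classical expansion \citep{Tyl87,Dum98}
\[
\hat V_T-I_k=\frac{k+2}n\sum_{i=1}^n(U_iU_i^\T-I_k/k)+o_P(n^{-1/2}).
\]
It suffices to prove the two claims along every sequence $n=n_k$ that grows fast enough for $n/k$ to diverge and for both remainders to stay negligible as $k\to\infty$.

Along such a sequence, let $W_n$ be the process associated with $Y\equiv1$. The events $\{(v^\T Z_1)^2\ge\|Z_1\|^2/k\}$ and $\{(v^\T Z_1)^2\ge1\}$ are unions of two halfspaces in the variable $(Z_1,\|Z_1\|)$, and their symmetric difference has vanishing probability. Moreover, $d_k\to\varphi(1)$ and $(nk)^{-1}\sum_i\|Z_i\|^2=1+o_P(\epsilon_n)$. So (R1) and (R2) give $\sup_v|\tilde W_n(v)-W_n(v)|=o_P(1)$.

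Fix $h\in(0,1)$. By Theorem~\ref{Thprocess}, $\sup_v\{\tilde W_n(v)+v^\T Hv\}$ is $\cE(\xi_1)+o_P(1)$ at $H=0$. It is at least $\cE(\xi_1)-o_P(1)$ on $\cH(0)$, and exceeds this bound by a positive constant when $\|H\|_1=hk$. By quasi-concavity, $\|\hat V-I_k-L_n\|_1\le hk\epsilon_n/d_k$ with probability tending to one. This gives the second claim, and shows that $\|\hat V-I_k-L_n\|_1=o_P(k\epsilon_n)$.

Up to a negligible remainder, $\hat V_T-I_k-L_n$ is the average of the independent centred matrices $(k+2-\|Z_i\|^2)(U_iU_i^\T-I_k/k)$. Their expected squared Frobenius norm is at most $2k+4$. Hence
\[
\|\hat V_T-I_k-L_n\|_1=O_P(k^{1/2}\epsilon_n)=o_P(k\epsilon_n).
\]
Finally, $\|L_n\|_1\ge\|L_n\|_F^2/\|L_n\|_\op$, where $\|L_n\|_F^2=\{1+o_P(1)\}k\epsilon_n^2$ and $\|L_n\|_\op=O_P(\epsilon_n)$. So $k\epsilon_n=O_P(\|L_n\|_1)$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corout}]
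Take $\theta=0$ and $\Sigma=I_k$. The replacement changes every empirical probability by $o\{(k/n)^{1/2}\}$. By (R1) with $\sigma=1$, the population halfspace depth of $\hat\theta$, which is $\pr(S_1Z_{11}\ge\|\hat\theta\|)$ with $\hat\theta$ held fixed, is then at least $1/2-O_P\{(k/n)^{1/2}\}$. As $\pr(0\le S_1Z_{11}<x)\ge x/C$ for small $x>0$, this gives $\|\hat\theta\|=O_P\{(k/n)^{1/2}\}$. Furthermore, $\hat\Gamma$ maximizes the depth for the original sample up to $o\{(k/n)^{1/2}\}$. Theorem~\ref{Thscatter} therefore applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCLT}]
Take $\theta=0$ and $\Sigma=I_k$. The variable $Z_1^\T BZ_1$ is centred, with variance $2$ and bounded fourth moment. Lyapunov's theorem thus gives the result for $\Gamma_L$.

By equivariance, $R=\hat\Gamma-\Gamma_L$ has the same law as $ORO^\T$, where $O$ is an independent uniformly distributed orthogonal matrix. The orthogonal group acts irreducibly on traceless symmetric matrices, so
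\[
E[\{\tr(BORO^\T)\}^2\mid R]\le\frac{\|R\|_F^2}{k(k+1)/2-1}.
\]
By Theorem~\ref{Thscatter}(i), the right-hand side is $o_P(1/n)$. Hence $\tr(BR)=o_P(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai and He(1999)]{BH99}
Bai, Z.-D. and He, X. (1999). Asymptotic distributions of the maximal depth estimators for regression and multivariate location. \emph{Ann. Statist.} 27, 1616--1637.

\bibitem[Boucheron et al.(2013)]{BLM13}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Chen et al.(2018)]{CGR18}
Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.} 46, 1932--1960.

\bibitem[Chen and Sen(2017)]{CS17}
Chen, W.-K. and Sen, A. (2017). Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. \emph{Comm. Math. Phys.} 350, 129--173.

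\bibitem[D\"umbgen(1998)]{Dum98}
D\"umbgen, L. (1998). On Tyler's M-functional of scatter in high dimension. \emph{Ann. Inst. Statist. Math.} 50, 471--491.

\bibitem[D\"umbgen and Tyler(2005)]{DT05}
D\"umbgen, L. and Tyler, D. E. (2005). On the breakdown properties of some multivariate M-functionals. \emph{Scand. J. Statist.} 32, 247--264.

\bibitem[Huang and Sellke(2023)]{HS23}
Huang, B. and Sellke, M. (2023). A constructive proof of the spherical Parisi formula. arXiv:2311.15495.

\bibitem[Mass\'e(2002)]{Mas02}
Mass\'e, J.-C. (2002). Asymptotics for the Tukey median. \emph{J. Multivariate Anal.} 81, 286--300.

\bibitem[Minsker and Shen(2024)]{MS24}
Minsker, S. and Shen, Y. (2024). Improved performance guarantees for Tukey's median. arXiv:2410.00219.

\bibitem[Minsker and Yao(2026)]{MY26}
Minsker, S. and Yao, S. (2026). Deviation inequalities for U-processes of growing order, with applications to half-space depth. arXiv:2608.12056.

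\bibitem[Nolan(1999)]{Nol99}
Nolan, D. (1999). On min-max majority and deepest points. \emph{Statist. Probab. Lett.} 43, 325--333.

\bibitem[Nourdin et al.(2014)]{NPV14}
Nourdin, I., Peccati, G. and Viens, F. G. (2014). Comparison inequalities on Wiener space. \emph{Stochastic Process. Appl.} 124, 1566--1581.

\bibitem[Paindaveine and Van Bever(2017)]{PVB17}
Paindaveine, D. and Van Bever, G. (2017). On the maximal halfspace depth of permutation-invariant distributions on the simplex. \emph{Statist. Probab. Lett.} 129, 335--339.

\bibitem[Paindaveine and Van Bever(2018)]{PVB18}
Paindaveine, D. and Van Bever, G. (2018). Halfspace depths for scatter, concentration and shape matrices. \emph{Ann. Statist.} 46, 3276--3307.

\bibitem[Paindaveine and Van Bever(2019)]{PVB19}
Paindaveine, D. and Van Bever, G. (2019). Tyler shape depth. \emph{Biometrika} 106, 913--927. Numbering follows arXiv:1706.00666.

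\bibitem[Peccati and Turchi(2023)]{PT23}
Peccati, G. and Turchi, N. (2023). The discrepancy between min--max statistics of Gaussian and Gaussian-subordinated matrices. \emph{Stochastic Process. Appl.} 158, 315--341.

\bibitem[Rocke(1996)]{Roc96}
Rocke, D. M. (1996). Robustness properties of S-estimators of multivariate location and shape in high dimension. \emph{Ann. Statist.} 24, 1327--1345.

\bibitem[Subag(2018)]{Sub18}
Subag, E. (2018). Free energy landscapes in spherical spin glasses. arXiv:1804.10576.

\bibitem[Sz\'ekely and Bakirov(2003)]{SB03}
Sz\'ekely, G. J. and Bakirov, N. K. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126, 184--202.

\bibitem[Tukey(1975)]{Tuk75}
Tukey, J. W. (1975). Mathematics and the picturing of data. In \emph{Proceedings of the International Congress of Mathematicians}, Vol.~2, 523--531.

\bibitem[Tyler(1987)]{Tyl87}
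Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.} 15, 234--251.

\bibitem[Vershynin(2018)]{Ver18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Yamazato(1978)]{Yam78}
Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.} 6, 523--531.

\bibitem[Zhang(2002)]{Zha02}
Zhang, J. (2002). Some extensions of Tukey's depth function. \emph{J. Multivariate Anal.} 82, 134--165.

\end{thebibliography}

\end{document}
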